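# The sharp comparison principle and the optimal convergence rate for the EMCEL scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ankirchner, Kruse, Löhr and Urusov proved a comparison principle and an ODE characterization for the EMCEL scheme, a coin tossing approximation of one-dimensional diffusions. We prove the sharp comparison principle and the ODE for all centred increment laws and all speed measures, and we classify the increment laws that give order preserving schemes. We then use order preservation to compare the scheme with the diffusion itself. This gives a Berry–Esseen inequality whose constant does not depend on the speed measure. It also raises the known convergence rate of the time marginals, in the Wasserstein distance $\mathcal W_1$, from $1/4$ to the optimal value $1/2$.

## 1. Setting and known results

Let $Y$ be a regular diffusion in natural scale on an interval $I$ with interior $(l,r)$. Accessible endpoints are absorbing. The speed measure $m$ on $(l,r)$ is normalized so that $dY=\eta(Y)\,dW$ has $m(dx)=2\eta(x)^{-2}dx$. It can be any locally finite measure with full support.

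Let $q$ be a convex function with $q''=m$ on $(l,r)$, and let $q'$ be its right derivative. Extend $q$ to finite endpoints by its limits, and put $q=\infty$ outside $[l,r]$. By Feller's test, $\{q<\infty\}=I$.

Let $Z,Z_1,Z_2,\dots$ be i.i.d., integrable, centred and not a.s. zero. For $y\in I$ and $h>0$ define
$$G(y,a)=\mathbb E\,q(y+aZ)-q(y),\qquad a_h(y)=\sup\{a\ge0:G(y,a)\le h\},$$
$$X_0=y,\qquad X_{k+1}=X_k+a_h(X_k)Z_{k+1}.$$
The function $G(y,\cdot)$ is convex and lower semicontinuous, vanishes at $0$, and is positive elsewhere. Hence $a_h(y)<\infty$, and $G(y,a)\le h$ if and only if $a\le a_h(y)$. In particular, $X$ stays in $I$.

For $\mathbb P(Z=\pm1)=\frac12$ this is the EMCEL scheme of [4]. We denote its scale factor by
$$\hat a_h(y)=\sup\Big\{a\ge0:\ y\pm a\in I,\ \int(a-|x-y|)^+\,m(dx)\le2h\Big\}.$$
For SDEs, the schemes with general $Z$ go back to [3].

Write $\langle x\rangle=(1+x^2)^{1/2}$. To my knowledge, the best previous results are the following.

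* **Comparison principle** [1, Theorem 2.9]. For every $m$, the maps $y\mapsto y\pm\hat a_h(y)$ are nondecreasing.
* **ODE** [1, Theorem 2.14]. For every $m$, the function $\hat a_h$ is the unique solution of an explicit initial value problem. Earlier versions of these two results, for SDEs with $|\eta|$ and $1/|\eta|$ locally bounded, are in [2].
* **Rate** ([5], see also [1, Proposition 1.4]). Suppose that, for some $\kappa>0$,
$$m(dx)\ge\frac{dx}{\kappa\langle x\rangle^2}\quad\text{on }(l,r).\tag{C}$$
Then the time marginals of the EMCEL scheme converge at rate $h^{1/4}$ in every Wasserstein distance $\mathcal W_p$, $p<\infty$. The path laws converge at rate $h^{1/4-\varepsilon}$.

The grid scheme of [6] also covers all speed measures satisfying (C). Its proved rates, measured in the analogue of the time step, are below $1/4$. Higher rates are known for other schemes under regularity assumptions; see for example [7].

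## 2. New results

Put $\beta=\mathbb E[Z\mid Z>0]$ and $\alpha=\mathbb E[-Z\mid Z<0]$.

**Theorem 1 (sharp comparison principle).** Let $h>0$.

(a) For every $m$ and every $z\in[-\alpha,\beta]$, the map $y\mapsto y+za_h(y)$ is nondecreasing on $I$. Equivalently, all difference quotients of $a_h$ lie in $[-1/\beta,\,1/\alpha]$.

(b) For every $z\notin[-\alpha,\beta]$, this map fails to be nondecreasing for some $m$ with a smooth positive density on $\mathbb R$.

(c) The map is nondecreasing for all $m$ and all $z$ in the support of $Z$ if and only if $Z\in\{-\alpha,0,\beta\}$ a.s.

The case $Z=\pm1$ of (a) is the comparison principle of [1]. For standard Gaussian increments, the best Lipschitz constant of $a_h$ valid for all $m$ is $\sqrt{\pi/2}$.

Let $\mathcal G$ be the interior of $\{(y,a)\in(l,r)\times(0,\infty):G(y,a)<\infty\}$. The set $O=\{y:(y,a_h(y))\in\mathcal G\}$ is open by Theorem 1. On $\mathcal G$ put
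$$\Phi(y,a)=\frac{q'(y)-\mathbb E\,q'(y+aZ)}{\mathbb E[Z\,q'(y+aZ)]},$$
and put $\Phi=0$ elsewhere.

**Theorem 2 (curvature bound and ODE).** For all $m$, $Z$ and $h$, the function $a_h$ is locally a difference of convex functions on $O$, and
$$a_h''\le\frac{a_h}{h}\,m\quad\text{as measures on }O.$$
It satisfies $a_h'(y)=\Phi(y,a_h(y))$ for all but countably many $y\in O$. Conversely, let $b$ be locally absolutely continuous on an interval contained in $O$, with $b'(y)=\Phi(y,b(y))$ a.e. If $b=a_h$ at one point, then $b=a_h$ on that interval.

For coin tossing this is the ODE of [1], and $O$ is the interval called $(l_h,r_h)$ there. The curvature bound is new in that case too.

The remaining results concern the order preserving schemes of Theorem 1(c). Let $X_0=Y_0=y\in(l,r)$, and put
$$\Delta_n(x)=\mathbb P(X_n\le x)-\mathbb P(Y_{nh}\le x),\qquad\theta=\mathbb P(Z>0)\,\mathbb P(Z<0)\le\tfrac14.$$

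**Theorem 3 (universal Berry–Esseen inequality).** Let $Z\in\{-\alpha,0,\beta\}$ a.s. For every $m$, $y$, $h>0$ and $n\ge1$,
$$\int_{\mathbb R}\Delta_n(x)^2\,dx\le\frac{10^3}{\theta^2}\,\frac{\hat a_{nh}(y)}{n}.$$

No growth, ellipticity or regularity assumption is made here.

**Theorem 4 (rate $1/2$).** Let $Z\in\{-\alpha,0,\beta\}$ a.s.

(a) Assume (C), and let $\gamma\ge0$ and $\bar T>0$. Whenever $nh\le\bar T$,
$$\int_{\mathbb R}|\Delta_n(x)|\,\langle x\rangle^\gamma\,dx\le C\langle y\rangle^{\gamma+1}\sqrt h,$$
where $C$ depends only on $\kappa,\gamma,\bar T$ and the law of $Z$.

(b) If $m(dx)\ge dx/\kappa$ on $(l,r)$, then
$$\sup_{n\ge1}\mathcal W_1(X_n,Y_{nh})\le C\sqrt{\kappa h},$$
where $C$ depends only on the law of $Z$.

**Corollary 5.** Assume (C), fix $y$ and $T>0$, and let $\hat X^h$ be the linearly interpolated EMCEL scheme. For every locally Lipschitz $f$ whose derivative has polynomial growth,
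$$\mathbb Ef(\hat X^h_T)-\mathbb Ef(Y_T)=O(h^{1/2})\qquad(h\to0).$$
Moreover, for all $1<p<\infty$ and $\varepsilon>0$,
$$\mathcal W_1(\hat X^h_T,Y_T)=O(h^{1/2}),\qquad\mathcal W_p(\hat X^h_T,Y_T)=O\big(h^{\frac14+\frac1{4p}-\varepsilon}\big).$$

Theorems 3 and 4 are optimal up to constants, already for Brownian motion (Section 6). I do not claim optimality for $p>1$, and I do not improve the rate on path space.

## 3. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** (a) By reflection and by taking convex combinations, it suffices to treat $z=\beta$. Let $y_1<y_2$ be in $I$, and put
$$a_1=a_h(y_1),\qquad a_2=a_1-(y_2-y_1)/\beta.$$
We must show that $a_h(y_2)\ge a_2$, so assume $a_2>0$. Adding an affine function to $q$ does not change $G$. We may therefore assume $q(y_1)=q(y_2)=0$, and then $q\ge0$ on $(-\infty,y_1]$.

On $\{Z\le0\}$ we have $y_1+a_1Z\le y_2+a_2Z\le y_2$. Convexity gives
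$$q(y_2+a_2Z)\le\max\{q(y_1+a_1Z),\,0\}=q(y_1+a_1Z).$$

For the event $\{Z>0\}$, put $c=y_1+\beta a_1=y_2+\beta a_2$. Then $y_i+a_iZ=c+a_i(Z-\beta)$. The function
$$a\mapsto\mathbb E\big[q(c+a(Z-\beta))\mid Z>0\big]$$
is convex, and by Jensen's inequality it is minimal at $a=0$. So its value at $a_2$ is at most its value at $a_1$.

Adding the two contributions gives $G(y_2,a_2)\le G(y_1,a_1)\le h$, as required.

(b) By reflection, assume $z>\beta$. Let $G_0$ be the function $G$ built from $q_0(x)=x^+$. Put $a_0=h/\mathbb EZ^+$, so that $G_0(0,a_0)=h$. By dominated convergence, the function
$$d\mapsto G_0(-d,\,a_0+d/z)=\mathbb E\big(a_0Z+d(Z/z-1)\big)^+\qquad(d\ge0)$$
has right derivative $\mathbb P(Z>0)(\beta/z-1)<0$ at $0$. Hence there are $d>0$ and $a_1>a_0$ with
$$G_0(-d,\,a_1+d/z)<h<G_0(0,a_1).$$
These inequalities persist for $q(x)=\frac12\big(x+\sqrt{x^2+\varepsilon^2}\big)$ with small $\varepsilon>0$, because $|q-q_0|\le\varepsilon/2$. This $q$ has a smooth positive second derivative, and its scale factor satisfies
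$$-d+za_h(-d)\ge za_1>za_h(0).$$

(c) By (a) and (b), the property holds if and only if $-\alpha\le Z\le\beta$ a.s. By the definition of $\alpha$ and $\beta$, this means $Z\in\{-\alpha,0,\beta\}$ a.s. ∎

**Proof of Theorem 2.** The function $Q(y,a)=\mathbb Eq(y+aZ)$ is jointly convex, hence locally Lipschitz on $\mathcal G$. In particular, $G(y,a_h(y))=h$ on $O$.

For $(y,a)\in\mathcal G$ we have $y+aZ\in(l,r)$ a.s. Put
$$Q_1=\mathbb E\,q'(y+aZ),\qquad Q_2=\mathbb E[Z\,q'(y+aZ)].$$
Both integrands lie between integrable difference quotients, so these expectations exist. Convexity of $q$ gives
$$Q(x,b)\ge Q(y,a)+Q_1(x-y)+Q_2(b-a)\quad\text{for all }x,b.\tag{1}$$
Taking $(x,b)=(y,0)$ shows that $Q_2\ge G(y,a)/a>0$. Thus $\Phi$ is well defined.

Now take $x,y\in O$, $a=a_h(y)$ and $b=a_h(x)$ in (1). Since $1/Q_2\le a_h(y)/h$, we obtain
$$a_h(x)\le a_h(y)+\Phi(y,a_h(y))(x-y)+\frac{a_h(y)}h\big[q(x)-q(y)-q'(y)(x-y)\big].\tag{2}$$
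Consider an interval in $O$ on which $a_h/h\le c$. By (2), the function $a_h-cq$ has a supporting line from above at every point of this interval, so it is concave there. Localizing and using the continuity of $a_h$ gives $a_h''\le(a_h/h)\,m$.

It follows that $a_h$ and $q$ are both differentiable off a countable set. At such points, (2) forces $a_h'(y)=\Phi(y,a_h(y))$.

For uniqueness, suppose $b(y_0)=a_h(y_0)$. Near $y_0$, the graph of $b$ lies in $\mathcal G$ and $Q(y,b(y))$ is absolutely continuous. Evaluate $Q_1,Q_2$ at $(y,b(y))$. By (1), the function $x\mapsto Q(x,b(x))-Q_1x-Q_2b(x)$ is minimal at $x=y$. Hence, for a.e. $y$ near $y_0$,
$$\frac d{dy}Q(y,b(y))=Q_1+Q_2\,b'(y)=q'(y).$$
So $G(y,b(y))=h$ near $y_0$. Since $G(y,\cdot)$ is strictly increasing where it is finite, $b=a_h$ near $y_0$. Thus $\{b=a_h\}$ is open and closed in the interval. ∎

## 4. Proof of Theorem 3

From now on $Z\in\{-\alpha,0,\beta\}$ a.s. Write
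$$T=nh,\qquad a=a_h,\qquad A=\hat a_T(y),\qquad J(x)=[x-\alpha a(x),\,x+\beta a(x)].$$

The proof has three steps.

1. The classical parabolic energy estimate, applied to potentials, bounds the time-integrated error by the overlap of the intervals $J$ along two independent copies of the chain.
2. The overlaps are bounded by a telescoping sum.
3. The comparison principle turns the time-integrated bound into a bound at time $T$.

### 4.1 Reduction to a compact interval

Take $l_i\downarrow l$ and $r_i\uparrow r$ with $l<l_i<y<r_i<r$, and stop $Y$ on leaving $(l_i,r_i)$. The value of the stopped process at time $T$ converges a.s. to $Y_T$. Its scale factor is
$$\min\{a(x),\ (x-l_i)/\alpha,\ (r_i-x)/\beta\}.$$
Since $a$ is continuous on $I$ and $J(x)\subset I$, induction on $k$ shows that the corresponding chains converge a.s. to $X_k$ at every step $k$. So the corresponding functions $\Delta_n$ converge a.e.

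Stopping preserves lower bounds on $m$ and does not increase $\hat a_T(y)$. By Fatou's lemma, in Theorems 3 and 4 we may therefore assume that **$I=[l,r]$ is compact and $m$ is finite**.

### 4.2 Potentials

Let $P$ be the transition kernel of $X$, and let $(S_t)$ be the semigroup of $Y$. Both preserve the mass and the first moment of a measure.

For a finite signed measure $\sigma$ on $I$, put $F_\sigma(x)=\sigma([l,x])$ and
$$g\sigma(x)=\int g(x,v)\,\sigma(dv),\qquad g(x,v)=\frac{(x\wedge v-l)(r-x\vee v)}{r-l}.$$
The function $g\sigma$ is Lipschitz, vanishes at $l$ and $r$, and satisfies $(g\sigma)''=-\sigma$ on $(l,r)$. If $\sigma$ has mass zero, then $\sigma(f)=-\int F_\sigma f'\,dx$ for Lipschitz $f$. If its first moment also vanishes, then $(g\sigma)'=-F_\sigma$.

We use two classical facts; see [8, Section VII.3] and [9, Section 4.11]. The first is Green's formula, combined with the Markov property: for bounded Borel $\varphi$ vanishing at $l$ and $r$,
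$$\int\varphi\;g(\sigma-\sigma S_t)\,dm=\int_0^t\sigma S_s(\varphi)\,ds.\tag{3}$$

The second is the eigenfunction expansion. The space $L^2(m)$ has an orthonormal basis of continuous functions $\psi_j$, vanishing at $l$ and $r$, with $S_t\psi_j=e^{-\lambda_jt}\psi_j$ and $\lambda_j>0$. Moreover, $g(x,v)=\sum_j\psi_j(x)\psi_j(v)/\lambda_j$ uniformly (Mercer's theorem). Hence
$$\sigma\big(g(\sigma-\sigma S_T)\big)=\sum_j\sigma(\psi_j)^2\,\frac{1-e^{-\lambda_jT}}{\lambda_j}.\tag{4}$$

We need the analogue of (3) for the chain. The function $u_x=g(\delta_x-\delta_xP)$ is nonnegative by Jensen's inequality, and it vanishes outside $J(x)$. Since $q+gm$ is affine on $I$,
$$\int u_x\,dm=G(x,a(x))\le h.$$
Equality holds if $J(x)\subset(l,r)$, because $G(x,\cdot)$ is then finite and continuous near $a(x)$.

Define a probability measure $K(x,\cdot)$ on $J(x)$ by taking $h^{-1}u_x\,m$ and placing any missing mass at an endpoint of $I$ that lies in $J(x)$. Then, for $\varphi$ as in (3),
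$$\int\varphi\;g(\sigma-\sigma P)\,dm=h\,\sigma K(\varphi).\tag{5}$$

These formulas imply
$$g(\delta_x-\delta_xS_t)(x)\le\hat a_t(x),\qquad g(\delta_x-\delta_xP^k)(x)\le\hat a_{kh}(x).\tag{6}$$
Indeed, let $u$ be either of the two potentials, with $t=kh$ in the second case. It is nonnegative and $1$-Lipschitz, and it vanishes at $l$ and $r$. Also $\int u\,dm\le t$, by (3) or (5). Hence $x\pm u(x)\in I$ and $\int(u(x)-|v-x|)^+\,m(dv)\le t$, which gives (6).

### 4.3 The energy estimate

For a positive weight $w\in C^1(I)$, write $\|f\|_w^2=\int_If^2w\,dx$. For a finite signed measure $\sigma$ define
$$e_t^-(\sigma)=F_{\sigma P^{\lfloor t/h\rfloor}-\sigma S_t},\qquad e_t^+(\sigma)=F_{\sigma P^{\lceil t/h\rceil}-\sigma S_t},\qquad R_w(\sigma)=\max_\pm\int_0^T\|e^\pm_t(\sigma)\|_w^2\,dt,$$
$$\pi_k(x)=(|\sigma|P^k)\{v:x\in J(v)\},\qquad\Sigma_w(\sigma)=\sum_{k=0}^{n-1}\|\pi_k\|_w^2.$$
We omit the subscript when $w=1$.

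For $kh\le t<(k+1)h$, let $\mu_t$ be the linear interpolation between $\sigma P^k$ and $\sigma P^{k+1}$. Put
$$D_t=g(\mu_t-\sigma S_t),\qquad B_t=F_{\mu_t-\sigma P^kK}.$$
The measures $\delta_v$, $\delta_vP$ and $\delta_vK$ are probability measures on $J(v)$. So their distribution functions differ by at most $1_{J(v)}$, and therefore
$$|B_t|\le\pi_k,\qquad|e_t^\pm(\sigma)+D_t'|\le\pi_k.\tag{7}$$

For Lipschitz $\varphi$ vanishing at $l$ and $r$, formulas (3) and (5) give
$$\int\varphi D_t\,dm=\int_0^t\big(\sigma S_s-\sigma P^{\lfloor s/h\rfloor}K\big)(\varphi)\,ds=-\int_0^t\!\!\int(D_s'+B_s)\,\varphi'\,dx\,ds.$$
Take a partition $(t_i)$ of $[0,t]$. Apply this identity to the increment over $[t_i,t_{i+1}]$ with $\varphi=w(D_{t_i}+D_{t_{i+1}})$, and sum over $i$. The map $s\mapsto D_s'$ is continuous into $L^2(dx)$, by weak continuity of the laws and bounded convergence. Letting the mesh tend to zero, we obtain
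$$\int D_t^2\,w\,dm=-2\int_0^t\!\!\int(D_s'+B_s)\,(wD_s)'\,dx\,ds.\tag{8}$$

For $w=1$, use $-2(D'+B)D'\le-D'^2+B^2$ and (7). This gives
$$\int D_T^2\,dm+\int_0^T\|D_s'\|^2\,ds\le h\,\Sigma(\sigma),\qquad R(\sigma)\le4h\,\Sigma(\sigma).\tag{9}$$

### 4.4 Overlaps

Let $\xi,\xi'$ be the positions after independent steps of the chain from $x\le x'$. With probability $\theta$, the first step is up and the second is down. Hence
$$\mathbb E(\xi\vee\xi')-x\vee x'=\mathbb E(\xi-\xi')^+\ge\theta\,|J(x)\cap J(x')|.\tag{10}$$

For $\sigma\ge0$, the quantity $\|\pi_k\|^2$ is the integral of $|J(x)\cap J(x')|$ against $\sigma P^k\otimes\sigma P^k$. The function $g(x,x')+x\vee x'$ is affine in each variable, so its integral against this product measure does not depend on $k$. Write $\mathcal E(\sigma)=\sigma(g\sigma)$. Summing (10) over $k$ gives
$$\theta\,\Sigma(\sigma)\le\mathcal E(\sigma)-\mathcal E(\sigma P^n)\le2\,\sigma\big(g(\sigma-\sigma P^n)\big).\tag{11}$$
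The second inequality holds because $\mathcal E(\sigma-\sigma P^n)\ge0$.

For $\sigma=\delta_y$, the estimates (6), (9) and (11) yield
$$R(\delta_y)\le8hA/\theta\le2hA/\theta^2.\tag{12}$$

Next let $\sigma=\rho m$ with $0\le\rho\in L^2(m)$. We have $g(\sigma-\sigma P^n)=g(\sigma-\sigma S_T)-D_T$. So (11), (4) and (9) give
$$\theta\Sigma\le2T\|\rho\|_{L^2(m)}^2+2\|\rho\|_{L^2(m)}\sqrt{h\Sigma}\le\Big(2T+\frac{2h}\theta\Big)\|\rho\|_{L^2(m)}^2+\frac\theta2\Sigma.$$
Since $\Sigma$ is finite, $h\le T$ and $\theta\le\frac14$, it follows that $\Sigma\le5T\theta^{-2}\|\rho\|_{L^2(m)}^2$. The quantity $\Sigma(\sigma)$ depends only on $|\sigma|$. Therefore, for all $\rho\in L^2(m)$, of any sign,
$$R(\rho m)\le20\,hT\,\theta^{-2}\|\rho\|_{L^2(m)}^2.\tag{13}$$

We apply this to $\nu_s=\delta_yS_s$. On $(l,r)$, this measure has the $m$-density $\rho_s=\sum_je^{-\lambda_js}\psi_j(y)\psi_j$. Let $\dot\rho_s$ be its derivative in $s$, taken in $L^2(m)$. We have $(1+x^2)e^{-x}\le6(1-e^{-x})/x$ for $x>0$. Hence, by (4) and (6), for $s\ge T/2$,
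$$\|\rho_s\|_{L^2(m)}^2+T^2\|\dot\rho_s\|_{L^2(m)}^2\le\sum_j\psi_j(y)^2(1+\lambda_j^2T^2)e^{-\lambda_jT}\le\frac{6A}T.$$
Atoms at $l$ and $r$ are fixed by both $P$ and $S_t$, so $e_t^\pm(\nu_s)=e_t^\pm(\rho_sm)$. Thus (13) gives
$$R(\nu_s)+T^2R(\dot\rho_sm)\le120\,hA/\theta^2\qquad(T/2\le s\le T).\tag{14}$$

### 4.5 From time averages to a fixed time

**Lemma 6.** Let $w\ge1$, let $f$ be Lipschitz, and put $M=\max_{0\le k\le n}\|(P^kf)'\|_{1/w}$. Then
$$\Big(\int\Delta_nf'\,dx\Big)^2\le\frac{4M^2}T\Big(R_w(\delta_y)+\frac32\sup_{T/2\le s\le T}\big[R_{w^2}(\nu_s)+T^2R(\dot\rho_sm)\big]\Big).$$

*Proof.* Each $P^kf$ is Lipschitz, because $a$ is. Let $s\in[T/2,T]$ and $j=\lfloor s/h\rfloor$. Then $n-j=\lceil(T-s)/h\rceil$, and
$$\delta_yP^n-\nu_T=(\delta_yP^j-\nu_s)P^{n-j}+\nu_s(P^{n-j}-S_{T-s}).$$
Apply both sides to $f$ and use the Cauchy–Schwarz inequality:
$$\Big(\int\Delta_nf'\,dx\Big)^2\le2M^2\big(\|e_s^-(\delta_y)\|_w^2+\|e^+_{T-s}(\nu_s)\|_w^2\big).$$
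We average this over $s\in[T/2,T]$. The first term contributes at most $4M^2R_w(\delta_y)/T$.

For the second term, fix $t$ and put $v(s)=e_t^+(\nu_s)$. The map $\rho\mapsto e_t^+(\rho m)$ is bounded and linear from $L^2(m)$ to $L^2(dx)$. So $v$ is $C^1$, with $\dot v(s)=e_t^+(\dot\rho_sm)$, and
$$\Big|\frac d{ds}\|v\|_w^2\Big|\le2\|v\|_{w^2}\|\dot v\|\le T^{-1}\|v\|^2_{w^2}+T\|\dot v\|^2.$$
A function is bounded by its mean plus its total variation. Using $w\le w^2$, we get
$$\|e_t^+(\nu_{T-t})\|_w^2\le\frac3T\int_{T/2}^T\Big(\|e_t^+(\nu_s)\|_{w^2}^2+T^2\|e_t^+(\dot\rho_sm)\|^2\Big)ds\qquad(0\le t\le T/2).$$
Integrating over $t\in[0,T/2]$ completes the proof. ∎

The comparison principle now controls $M$. Let $V$ be a primitive of $f'^2$. Run two chains $X,X'$ from $x<x'$ with the same increments. By Theorem 1, $X_k\le X_k'$. Also $\mathbb E(X_k'-X_k)=x'-x$. By the Cauchy–Schwarz inequality,
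$$|P^kf(x')-P^kf(x)|^2\le\Big(\mathbb E\int_{X_k}^{X_k'}|f'|\Big)^2\le(x'-x)\big(P^kV(x')-P^kV(x)\big).$$
Therefore
$$|(P^kf)'|^2\le(P^kV)'\quad\text{a.e.}\tag{15}$$
Since the endpoints are absorbing, integration gives $\|(P^kf)'\|^2\le V(r)-V(l)=\|f'\|^2$.

Finally, take $w=1$ and $f'=\Delta_n$ in Lemma 6, so that $M=\|\Delta_n\|$. By (12) and (14),
$$\|\Delta_n\|^2\le\frac4T\,(2+180)\,\frac{hA}{\theta^2}=\frac{728\,A}{\theta^2n}.$$
This proves Theorem 3. ∎

## 5. Proofs of Theorem 4 and Corollary 5

We keep the reduction of Section 4.1. We first assume (C), $y=0$ and $T=nh=1$, and prove
$$\int|\Delta_n(x)|\,\langle x\rangle^\gamma\,dx\le C\sqrt h.\tag{16}$$
In this argument, constants depend only on $\kappa$, the law of $Z$ and the exponents involved. They do not depend on $I$.

**Step sizes.** Let $t\le1$ and $d=\hat a_t(x)$. Restrict the integral defining $\hat a_t(x)$ to points within distance $\frac12\min(d,\langle x\rangle)$ of $x$. By (C), this gives $d\min(d,\langle x\rangle)\le16\kappa t\langle x\rangle^2$. Hence $d\le C\sqrt t\,\langle x\rangle$.

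By (6), we also have $\frac12a(x)\,\mathbb E|Z|=u_x(x)\le\hat a_h(x)$. Therefore
$$A\le C,\qquad a(x)\le C\sqrt h\,\langle x\rangle.\tag{17}$$

**Moments.** Let $w=\langle x\rangle^N$ with $N\ge2$. Taylor's formula and (17) give $Pw\le(1+Ch)w$. By (C), we have $w''\,dx\le Cw\,m$. So (3) gives
$$S_tw(x)-w(x)=\int w''(v)\,g(\delta_x-\delta_xS_t)(v)\,dv\le C\int_0^tS_sw(x)\,ds.\tag{18}$$
Iteration and Gronwall's lemma yield
$$P^kw\le Cw\quad(k\le n),\qquad S_tw\le Cw\quad(t\le1).\tag{19}$$
By Jensen's inequality, (19) also holds for $0\le N<2$.

**Weighted energy.** Since $|w'|\le Nw/\langle x\rangle$, Young's inequality gives
$$-2(D'+B)(wD)'\le-wD'^2+CwB^2+CwD^2\langle x\rangle^{-2}.$$
By (C), the integral of the last term is at most $C\int D^2w\,dm$. Insert this in (8), and apply Gronwall's lemma and (7). The result is
$$R_w(\sigma)\le Ch\,\Sigma_w(\sigma).\tag{20}$$

**Weighted overlaps.** The function $\Psi(x)=x+(x^+)^{N+1}$ is convex and increasing. So (10) implies
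$$\mathbb E\Psi(\xi\vee\xi')-\Psi(x\vee x')\ge\theta\,\Psi'(x\vee x')\,|J(x)\cap J(x')|.$$
The same inequality holds for the reflected chain $-X$. By (17),
$$\int_{J(x)\cap J(x')}w\le C\big[\Psi'(x\vee x')+\Psi'((-x)\vee(-x'))\big]\,|J(x)\cap J(x')|.$$
Let $\sigma$ be a probability measure. Integrate the last inequality against $\sigma P^k\otimes\sigma P^k$ and sum over $k<n$. The left side becomes $\Sigma_w(\sigma)$. The right side is bounded by two telescoping sums, whose end terms are controlled by (19). Hence
$$\Sigma_w(\sigma)\le C\int\langle x\rangle^{N+1}\,\sigma(dx).$$
Together with (19) and (20), applied with exponents $N$ and $2N$, this gives
$$R_w(\delta_0)\le Ch,\qquad R_{w^2}(\nu_s)\le Ch\quad(s\le1).\tag{21}$$

**Proof of (16).** Take
$$N=2\gamma+2,\qquad f'=\langle x\rangle^\gamma\operatorname{sgn}\Delta_n,\qquad V(x)=\int_0^xf'^2.$$
By (19), $|P^kV|\le C\langle x\rangle^{2\gamma+1}$. By (15) and integration by parts,
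$$\|(P^kf)'\|_{1/w}^2\le\int_l^r\frac{(P^kV)'}w\,dx=\Big[\frac{P^kV}w\Big]_l^r+\int_l^r\frac{w'\,P^kV}{w^2}\,dx\le C+C\int_{\mathbb R}\frac{dx}{\langle x\rangle^{2}}.$$
So $M\le C$ in Lemma 6. The three terms $R$ in that lemma are at most $Ch$, by (21), (14) and (17). This proves (16).

**Proof of Theorem 4.** Let $y$ and $T=nh$ be general, and let $c>0$. The diffusion $(Y_{Ts}-y)/c$ corresponds to $\tilde q(x)=q(y+cx)/T$. Its scheme with step $1/n$ is $(X_k-y)/c$.

For (a), take $c=\sqrt T\langle y\rangle$. Then $\langle y+cx\rangle\le(1+\bar T)^{1/2}\langle y\rangle\langle x\rangle$. So the rescaled diffusion satisfies (C) with constant $\kappa(1+\bar T)$. By (16),
$$\int|\Delta_n|\langle x\rangle^\gamma\,dx\le Cc\,\langle y\rangle^\gamma n^{-1/2}=C\langle y\rangle^{\gamma+1}\sqrt h.$$

For (b), take $c=\sqrt{\kappa T}$. The rescaled diffusion satisfies (C) with constant $1$. By (16),
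$$\mathcal W_1(X_n,Y_{nh})=\int|\Delta_n|\,dx\le Cc\,n^{-1/2}=C\sqrt{\kappa h}.\qquad∎$$

**Proof of Corollary 5.** Rescale time so that $T=1$. Let $h\le1$ and $n=\lfloor1/h\rfloor$. The proofs of (17)–(19) use only $nh\le1$. They show that $X_n$, $\hat X^h_1$, $Y_{nh}$ and $Y_1$ have moments of every order, bounded uniformly in $h$. Moreover, (17) and the case $N=2$ of (18) give
$$\mathbb E|\hat X_1^h-X_n|^2+\mathbb E|Y_1-Y_{nh}|^2\le Ch.$$
These bounds extend to general $I$ by Section 4.1 and Fatou's lemma.

By the Cauchy–Schwarz inequality, replacing time $1$ by $nh$ therefore changes both the weak error and $\mathcal W_1$ by $O(\sqrt h)$. Since
$$\mathbb Ef(X_n)-\mathbb Ef(Y_{nh})=-\int\Delta_nf'\,dx,$$
the first two claims follow from Theorem 4(a).

On the line, $\mathcal W_p$ is the $L^p$ distance between quantile functions. For $s>p$, Hölder's inequality gives
$$\mathcal W_p\le\mathcal W_1^{\lambda}\,\mathcal W_s^{1-\lambda},\qquad\frac1p=\lambda+\frac{1-\lambda}s.$$
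By [5], $\mathcal W_s=O(h^{1/4})$. Hence $\mathcal W_p=O(h^{(1+\lambda)/4})$. Since $\lambda\to1/p$ as $s\to\infty$, the last claim follows. ∎

## 6. Optimality

The classical lattice obstruction shows that the rates are sharp. Let $Y$ be Brownian motion and $Z=\pm1$. Then $\hat a_t=\sqrt t$, and $X_n$ lives on a lattice of span $2\sqrt h$.

Put $T=nh$. At least $\sqrt n$ lattice cells lie within distance $3\sqrt T$ of $y$. On each of them, the distribution function of $X_n$ is constant, while that of $Y_T$ has slope at least $c/\sqrt T$. Here $c>0$ denotes an absolute constant. Summing over these cells gives
$$\int|\Delta_n|\,dx\ge c\sqrt h,\qquad\int\Delta_n^2\,dx\ge c\,\frac{\hat a_T(y)}n.$$
So Theorems 3 and 4 are optimal up to constants. By the uniform boundedness principle, no rate $o(\sqrt h)$ can hold for all Lipschitz $f$ in Corollary 5, even with constants depending on $f$.

## References

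[1] S. Ankirchner, T. Kruse, W. Löhr, M. Urusov, *Properties of the EMCEL scheme for approximating irregular diffusions*, arXiv:2004.10316.

[2] S. Ankirchner, T. Kruse, M. Urusov, *Numerical approximation of irregular SDEs via Skorokhod embeddings*, J. Math. Anal. Appl. 440 (2016).

[3] S. Ankirchner, T. Kruse, M. Urusov, *A functional limit theorem for irregular SDEs*, Ann. Inst. H. Poincaré Probab. Statist. 53 (2017), 1438–1457.

[4] S. Ankirchner, T. Kruse, M. Urusov, *A functional limit theorem for coin tossing Markov chains*, Ann. Inst. H. Poincaré Probab. Statist. 56 (2020), 2996–3019.

[5] S. Ankirchner, T. Kruse, M. Urusov, *Wasserstein convergence rates for random bit approximations of continuous Markov processes*, arXiv:1903.07880.

[6] A. Anagnostakis, A. Lejay, D. Villemonais, *General diffusion processes as the limit of time-space Markov chains*, arXiv:2206.03713.

[7] C. Meier, L. Li, G. Zhang, *Markov chain approximation of one-dimensional sticky diffusions*, arXiv:1910.14282.

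[8] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[9] K. Itô, H. P. McKean, *Diffusion Processes and their Sample Paths*, Springer, 1965.
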